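\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt}

\newcommand{\cT}{\mathscr{T}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
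\newtheorem{Example}[Lemma]{Example}

\begin{document}

\title[A short proof of the theorem on $d$-abelian quotients]{A short proof of the Jacobsen--J\o rgensen theorem on $d$-abelian quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cluster tilting object, $d$-abelian category, $d$-cluster tilting subcategory, $(d+2)$-angulated category, Gorenstein algebra, quotient functor}

\begin{abstract}
Let $T$ be an object of a suitable $(d+2)$-angulated category $\cT$, and let $\Gamma$ be its endomorphism algebra. Jacobsen and J\o rgensen determined when the functor $\cT(T,-)$ is full and has a $d$-cluster tilting subcategory of $\modf\Gamma$ as its essential image. They deduced that cluster tilting objects give $d$-abelian quotients of $\cT$.

We give a short proof of their theorem. One Hom complex detects both the fullness of the functor and the rigidity of its image. When these hold, the same complex shows that a minimal $(d+2)$-angle on an $\add T$-approximation is a resolution by objects of $\add T$. The other $(d+2)$-angles required by the theorem come from this one by rotation and duality.
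\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Cluster theory produces module categories as quotients of triangulated categories. Jacobsen and J\o rgensen \cite{JJ} carried this over to higher homological algebra, and we will give a simpler proof of their results.

\subsection{Classic background}

Consider an object $T$ of a $\Hom$-finite Krull--Schmidt triangulated category $\cT$, and write $\Gamma=\End_{\cT}T$. For $T$ cluster tilting, Keller--Reiten \cite[sec.\ 2.1]{KR} and K\"onig--Zhu \cite[cors.\ 4.4 and 4.5]{KZ} proved that $\cT(T,-)$ identifies $\cT/[\add\Sigma T]$ with $\modf\Gamma$, and that $\Gamma$ is $1$-Gorenstein. Grimeland and Jacobsen \cite[thm.\ 1]{GJ} then characterised, by two conditions on triangles, all objects $T$ for which $\cT(T,-)$ is full and essentially surjective.

\subsection{Primer on $(d+2)$-angles and cluster tilting}

In a $(d+2)$-angulated category $\cT$, as defined by Geiss--Keller--Oppermann, the triangles are replaced by $(d+2)$-angles
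\[
  A_{d+1}\to A_d\to\cdots\to A_0\to\Sigma^dA_{d+1},
\]
where $\Sigma^d$ is an automorphism of $\cT$. We call them \emph{angles} for short. The opposite category is $(d+2)$-angulated, with the same angles read backwards. Apart from this we need only three facts. For all of these, see \cite[def.\ 2.1, rmk.\ 2.2(c), and prop.\ 2.5(a)]{GKO}.

\begin{enumerate}[label=(A\arabic*)]
\item The class of angles is closed under isomorphisms, finite direct sums, and direct summands.
\item Angles can be rotated in both directions; the morphism which changes ends is replaced by $(-1)^d\Sigma^{\pm d}$ of itself. Each morphism occurs in an angle, in any prescribed position.
\item Applying the powers of $\Sigma^d$ extends an angle to a doubly infinite complex. For each $Y\in\cT$, both $\cT(Y,-)$ and $\cT(-,Y)$ send this complex to an exact sequence.
\end{enumerate}

The role of the module category is taken over by Iyama's $d$-cluster tilting subcategories, see \cite{I}. For a finite dimensional algebra $\Gamma$ and a full subcategory $\cX\subseteq\modf\Gamma$, put
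\begin{align*}
  \cX^{\perp}&=\{M\in\modf\Gamma\mid \Ext^i_\Gamma(\cX,M)=0\text{ for }1\leqslant i\leqslant d-1\},\\
  {}^{\perp}\cX&=\{M\in\modf\Gamma\mid \Ext^i_\Gamma(M,\cX)=0\text{ for }1\leqslant i\leqslant d-1\}.
\end{align*}
We call $\cX$ \emph{$d$-rigid} if $\cX\subseteq\cX^\perp$, or equivalently $\cX\subseteq{}^\perp\cX$. It is \emph{$d$-cluster tilting} if it is functorially finite and ${}^\perp\cX=\cX=\cX^\perp$. Jasso proved that $d$-cluster tilting subcategories are $d$-abelian \cite[thm.\ 3.16]{J}.

\begin{Definition}[{\cite[def.\ 5.3]{OT}}]
\label{def:OT}
We say that $T\in\cT$ is \emph{Oppermann--Thomas cluster tilting} if $\cT(T,\Sigma^dT)=0$ and for every $X\in\cT$ there is an angle
\begin{equation}
\label{equ:res}
  T_d\to\cdots\to T_0\to X\xrightarrow{h}\Sigma^dT_d
  \qquad\text{with } T_0,\dots,T_d\in\add T.
\end{equation}
\end{Definition}

\subsection{This paper}

We work in the setting of \cite{JJ}, except that the field need not be algebraically closed.

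\begin{Setup}
\label{set:blanket}
Fix a field $k$ and an integer $d\geqslant1$, and write $D=\Hom_k(-,k)$. Throughout, $\cT$ is a $(d+2)$-angulated category which is $k$-linear and $\Hom$-finite, has split idempotents, and has a Serre functor $S$. Thus $S$ is an autoequivalence and $D\cT(X,Y)\cong\cT(Y,SX)$, naturally in $X$ and $Y$.

Fix $T\in\cT$, set $\Gamma=\End_{\cT}T$, and write
\[
  F=\cT(T,-):\cT\to\modf\Gamma
\]
for the functor it represents, with values in finite dimensional right modules. The essential image of $F$ is called $\cD$.
\end{Setup}

The main theorem is the following. Its conditions, which ask for the existence of certain angles, are spelled out in Definition \ref{def:conditions}.

\begin{Theorem}[{\cite[thm.\ 0.5]{JJ}}]
\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item $F$ is full and $\cD$ is $d$-cluster tilting in $\modf\Gamma$.
\item Conditions \textup{(a)}, \textup{(a$'$)}, and \textup{(b)} hold.
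\item Conditions \textup{(strong a)}, \textup{(strong a$'$)}, and \textup{(b)} hold.
\end{enumerate}
\end{Theorem}

Under (i), the quotient of $\cT$ by the ideal of morphisms killed by $F$ is equivalent to $\cD$, so is $d$-abelian. The principal case is the following.

\begin{Theorem}[{\cite[thm.\ 0.6]{JJ}}]
\label{thm:ct}
If $T$ is Oppermann--Thomas cluster tilting, then:
\begin{enumerate}
\item $\cD$ is $d$-cluster tilting in $\modf\Gamma$.
\item $F$ induces an equivalence $\cT/[\add\Sigma^dT]\simeq\cD$, where $[\add\Sigma^dT]$ consists of the morphisms which factor through $\add\Sigma^dT$.
\item $\Gamma$ is $d$-Gorenstein: the projective dimensions of injective modules and the injective dimensions of projective modules are at most $d$.
\item The global dimension of $\Gamma$ is either infinite or at most $d$.
\end{enumerate}
\end{Theorem}

Since $\Sigma^d$ is an automorphism, $\cT/[\add T]$ is then $d$-abelian too.

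\begin{Corollary}[{\cite[cor.\ 0.7]{JJ}}]
\label{cor:repfin}
Suppose in addition that $\cT$ has only finitely many isomorphism classes of indecomposable objects. Then $\Gamma$ is weakly $d$-representation finite, meaning that $\add M$ is $d$-cluster tilting for some $M\in\modf\Gamma$. If its global dimension is finite, then $\Gamma$ is $d$-representation finite, meaning that this dimension is moreover at most $d$.
\end{Corollary}

The main simplification is in the implication (i) $\Rightarrow$ (iii) of Theorem \ref{thm:main}, where an angle \eqref{equ:res} has to be constructed. In \cite[prop.\ 5.3]{JJ} this is done by completing the $d$th differential of a minimal projective resolution of $FX$ to an angle, and comparing the two complexes term by term until $X$ is reached. That needs lemmas on projective summands of syzygies, left minimal differentials, $d$-cokernels, objects with projective image, and comparison of weak cokernels \cite[lems.\ 1.3--1.5, 2.3, and 5.1]{JJ}.

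We start at the other end, by completing an $\add T$-approximation of $X$ to a minimal angle. A one-paragraph induction shows that the new terms are in $\add T$, and none of the five lemmas is needed. Condition (strong a), which has its own construction in \cite[prop.\ 5.2]{JJ}, follows by rotating the same angle. In the implication (ii) $\Rightarrow$ (i), fullness and rigidity come from a single computation, and we do without morphisms between angles, lifting of idempotents, and Yoneda extensions.

Several ingredients are not new. Lemmas \ref{lem:yoneda} and \ref{lem:image}(i) are in \cite[sec.\ 2]{JJ}, Lemma \ref{lem:complex} extends the computation in \cite[prop.\ 4.5]{JJ} to degree zero, Proposition \ref{pro:a} splits the same monomorphism as \cite[prop.\ 4.6]{JJ}, and Section \ref{sec:ct} follows \cite[lem.\ 3.2 and sec.\ 6]{JJ}. Minimal angles appear in \cite[lem.\ 5.18]{OT}, \cite{F}, and \cite{Kl}. Our induction turns a weak cokernel into a weak kernel; this is an elementary form of the fact that the finitely presented functors on $\cT$ form a Frobenius category \cite[prop.\ 2.5(b)]{GKO}, due to Freyd and Heller for $d=1$. Whatever we use of these is proved below.

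Theorem \ref{thm:ct} has been extended to cluster tilting subcategories by Zhou and Zhu \cite{ZZ}. They put one-sided $(d+2)$-angulated structures on the quotient, verify the $d$-abelian axioms, and then apply an embedding theorem of Jasso and Kvamme \cite{Kv}. Liu and Zhou \cite{LZ} obtain $d$-abelian quotients of $d$-exangulated categories along similar lines. These generalisations do not contain Theorem \ref{thm:main}, for which the only earlier proof known to us is the one in \cite{JJ}.

Section \ref{sec:lemmas} contains four lemmas on $F$, and Section \ref{sec:conditions} states the conditions. Theorem \ref{thm:main} is proved in Sections \ref{sec:ii_to_i} and \ref{sec:i_to_iii}, and its consequences in Section \ref{sec:ct}. Section \ref{sec:example} gives an example which separates (b) from (a).

\section{Lemmas on the functor $F$}
\label{sec:lemmas}

Note that $\cT$ is a Krull--Schmidt category. Note also that for each $X\in\cT$, a $k$-basis of $FX$ gives a morphism $p:T^m\to X$ for which $Fp$ is surjective.

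\begin{Remark}[Duality]
\label{rmk:duality}
The pair $(\cT^{\op},ST)$ satisfies Setup \ref{set:blanket}, with Serre functor $S^{-1}$, and $S$ identifies its endomorphism algebra with $\Gamma^{\op}$. The isomorphism
\[
  \cT^{\op}(ST,X)=\cT(X,ST)\cong D\cT(T,X)
\]
is natural in $X$, and it is $\Gamma^{\op}$-linear by naturality in $T$. Passing to this pair therefore replaces $F$ by $DF$ and $\cD$ by $D\cD$. As $D$ is an exact duality, statement (i) of Theorem \ref{thm:main} is unaffected, and so are fullness and equations $Fu=0$. Left and right approximations are interchanged, as are $\cD^\perp$ and ${}^\perp\cD$, and minimal projective presentations and minimal injective copresentations.
\end{Remark}

\begin{Lemma}
\label{lem:yoneda}
The map $F:\cT(T',Y)\to\Hom_\Gamma(FT',FY)$ is bijective for $T'\in\add T$ and $Y\in\cT$, and $F$ gives an equivalence $\add T\simeq\proj\Gamma$.
\end{Lemma}

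\begin{proof}
For $T'=T$ the map is the canonical isomorphism $FY\cong\Hom_\Gamma(\Gamma,FY)$, and the general case follows by additivity. Each summand of $\Gamma^m=F(T^m)$ comes from a summand of $T^m$ because idempotents split in $\cT$.
\end{proof}

\begin{Lemma}
\label{lem:image}
\leavevmode
\begin{enumerate}
\item $\cD$ is functorially finite in $\modf\Gamma$.
\item If $F$ is full, then direct summands of modules in $\cD$ belong to $\cD$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Write a given module as $M=\Coker Ff$ with $f:T_1\to T_0$ in $\add T$, and let $g:T_0\to X$ follow $f$ in an angle. Then $Fg$ induces $v:M\to FX$. By Lemma \ref{lem:yoneda}, a homomorphism $w:M\to FY$ is induced by a morphism $u:T_0\to Y$ with $uf=0$. By (A3), $u$ factors through $g$, so $w$ factors through $v$. Hence $v$ is a left $\cD$-approximation. Right approximations exist by Remark \ref{rmk:duality}.

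(ii): If $X$ is indecomposable, then $\End_\Gamma FX$ is a quotient of the local algebra $\End_{\cT}X$, so $FX$ is zero or indecomposable. Thus each module in $\cD$ is a direct sum of indecomposable modules in $\cD$, and the claim follows from the Krull--Schmidt theorem.
\end{proof}

The next lemma drives both directions of Theorem \ref{thm:main}.

\begin{Lemma}
\label{lem:complex}
Let $n\geqslant1$, and let $T_n\to\cdots\to T_0\to X$ be a complex in $\cT$ with all $T_i\in\add T$, such that $FT_n\to\cdots\to FT_0\to FX\to0$ is exact. For $Y\in\cT$, the complex
\[
  \cT(X,Y)\to\cT(T_0,Y)\to\cdots\to\cT(T_n,Y)
\]
is exact if and only if $F:\cT(X,Y)\to\Hom_\Gamma(FX,FY)$ is surjective and $\Ext^i_\Gamma(FX,FY)=0$ for $1\leqslant i\leqslant n-1$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:yoneda}, we have $\cT(T_\bullet,Y)\cong\Hom_\Gamma(FT_\bullet,FY)$, and $FT_\bullet$ is the start of a projective resolution of $FX$. So the cohomology at $\cT(T_i,Y)$ is $\Ext^i_\Gamma(FX,FY)$ for $1\leqslant i\leqslant n-1$. The cocycles in $\cT(T_0,Y)$ are identified with $\Hom_\Gamma(FX,FY)$, and the map to them from $\cT(X,Y)$ is identified with $F$.
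\end{proof}

Recall that a morphism $a:A\to B$ is \emph{right minimal} if each $\varphi:A\to A$ with $a\varphi=a$ is invertible.

\begin{Lemma}
\label{lem:minimal}
If $X\in\cT$ is indecomposable and $FX\neq0$, then there is an angle
\begin{equation}
\label{equ:minimal}
  A_d\xrightarrow{a_d}\cdots\xrightarrow{a_1}A_0\xrightarrow{a_0}X\xrightarrow{h}\Sigma^dA_d
\end{equation}
in which $A_0\in\add T$, $Fh=0$, and $a_0,\dots,a_d$ are right minimal.
\end{Lemma}

\begin{proof}
Choose $a_0:T^m\to X$ with $Fa_0$ surjective and complete it to an angle \eqref{equ:minimal}. Then $Fh=0$. The endomorphism algebra of this angle is finite dimensional and its idempotents split termwise, so by (A1) the angle is a direct sum of angles with local endomorphism algebras. Being indecomposable, $X$ lies in a single summand. Replace \eqref{equ:minimal} by that summand; we still have $A_0\in\add T$ and $Fh=0$.

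Set $A_{d+1}=\Sigma^{-d}X$ and $a_{d+1}=\Sigma^{-d}h$. Suppose $a_i\varphi=a_i$ with $0\leqslant i\leqslant d$. By (A3) we have $1-\varphi=a_{i+1}s$ for some $s:A_i\to A_{i+1}$. Regarded as a homotopy, $s$ defines an endomorphism $\sigma$ of the angle, which is $a_{i+1}s$ on $A_i$, is $sa_{i+1}$ on $A_{i+1}$, and is zero on the rest of $A_0,\dots,A_{d+1}$. Its component on $X=\Sigma^dA_{d+1}$ is $0$ if $i<d$ and $(\Sigma^ds)h$ if $i=d$. In both cases $F$ kills this component, so $\sigma$ is not invertible since $FX\neq0$. The endomorphism algebra is local, so $1-\sigma$ is invertible, and hence so is its component $\varphi$.
\end{proof}

\section{The conditions (a), (a$'$), (b), (strong a), (strong a$'$)}
\label{sec:conditions}

\begin{Definition}[{\cite[def.\ 3.1]{JJ}}]
\label{def:conditions}
We consider the following conditions on $T$.
\begin{description}[itemsep=4pt]
\item[(a)] Whenever $f:T_1\to T_0$ in $\add T$ gives a minimal projective presentation $FT_1\to FT_0\to M\to0$ of a module $M\in\cD^\perp$, there is an angle
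\begin{equation}
\label{equ:a}
  T_1\xrightarrow{f}T_0\xrightarrow{h_{d+1}}X_d\xrightarrow{h_d}\cdots\xrightarrow{h_2}X_1\xrightarrow{h_1}\Sigma^dT_1
\end{equation}
in which at least one of $Fh_1,\dots,Fh_{d+1}$ is zero.

\item[(a$'$)] Whenever $g:ST_1\to ST_0$ in $\add ST$ gives a minimal injective copresentation $0\to N\to FST_1\to FST_0$ of a module $N\in{}^\perp\cD$, there is an angle
\begin{equation}
\label{equ:aprime}
  \Sigma^{-d}ST_0\xrightarrow{h_{d+1}}X_d\xrightarrow{h_d}\cdots\xrightarrow{h_2}X_1\xrightarrow{h_1}ST_1\xrightarrow{g}ST_0
\end{equation}
in which at least one of $Fh_1,\dots,Fh_{d+1}$ is zero.

\item[(b)] Each indecomposable $X\in\cT$ with $FX\neq0$ has an angle \eqref{equ:res} in which $Fh=0$.

\item[(strong a)] The angle in (a) can always be chosen with $Fh_d=0$.

\item[(strong a$'$)] The angle in (a$'$) can always be chosen with $Fh_2=0$.
\end{description}
\end{Definition}

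The implication (iii) $\Rightarrow$ (ii) in Theorem \ref{thm:main} holds by definition.

\begin{Remark}
\label{rmk:primes}
Read backwards, \eqref{equ:aprime} has the shape \eqref{equ:a}, with $h_i$ in the place of $h_{d+2-i}$. By Remark \ref{rmk:duality}, conditions (a$'$) and (strong a$'$) for $(\cT,T)$ are therefore conditions (a) and (strong a) for $(\cT^{\op},ST)$.
\end{Remark}

\section{Proof of the implication (ii) $\Rightarrow$ (i) in Theorem \ref{thm:main}}
\label{sec:ii_to_i}

\begin{Proposition}
\label{pro:b}
Condition \textup{(b)} implies that $F$ is full and $\cD$ is $d$-rigid.
\end{Proposition}

\begin{proof}
For $X,Y\in\cT$ we must show that $\cT(X,Y)\to\Hom_\Gamma(FX,FY)$ is surjective and that $\Ext^i_\Gamma(FX,FY)=0$ for $1\leqslant i\leqslant d-1$. By additivity we can take $X$ indecomposable, and there is nothing to prove if $FX=0$. Otherwise, (b) gives an angle \eqref{equ:res} with $Fh=0$. By (A3), both $FT_d\to\cdots\to FT_0\to FX\to0$ and $\cT(X,Y)\to\cT(T_0,Y)\to\cdots\to\cT(T_d,Y)$ are exact. Now use Lemma \ref{lem:complex} with $n=d$.
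\end{proof}

\begin{Proposition}
\label{pro:a}
If $F$ is full and \textup{(a)} holds, then $\cD^\perp\subseteq\cD$.
\end{Proposition}

\begin{proof}
Let $M\in\cD^\perp$. Lift its minimal projective presentation to $\add T$ by Lemma \ref{lem:yoneda}, take the angle \eqref{equ:a} given by (a), and put $K_j=\Img Fh_j$. By (A3) we have $K_{d+1}\cong M$ and short exact sequences
\[
  0\to K_{j+1}\to FX_j\to K_j\to0\qquad(1\leqslant j\leqslant d).
\]
We can assume $M\neq0$, so one of $K_1,\dots,K_d$ is zero. Since $M\in\cD^\perp$, the connecting homomorphisms
\[
  \Ext^1_\Gamma(K_d,M)\to\Ext^2_\Gamma(K_{d-1},M)\to\cdots\to\Ext^d_\Gamma(K_1,M)
\]
are injective. One of these groups is zero, hence so is the first. Therefore $0\to M\to FX_d\to K_d\to0$ splits, and $M\in\cD$ by Lemma \ref{lem:image}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(ii)} $\Rightarrow$ \textup{(i)}]
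By Proposition \ref{pro:b}, the functor $F$ is full and $\cD$ is contained in $\cD^\perp$ and in ${}^\perp\cD$. Proposition \ref{pro:a} gives $\cD^\perp\subseteq\cD$. Applied to $(\cT^{\op},ST)$ it gives ${}^\perp\cD\subseteq\cD$, by Remarks \ref{rmk:duality} and \ref{rmk:primes}. Functorial finiteness is Lemma \ref{lem:image}(i).
\end{proof}

\section{Proof of the implication (i) $\Rightarrow$ (iii) in Theorem \ref{thm:main}}
\label{sec:i_to_iii}

\begin{Proposition}
\label{pro:key}
Suppose that $F$ is full and $\cD$ is $d$-rigid. Then the angle in Lemma \ref{lem:minimal} has $A_0,\dots,A_d\in\add T$, and $FA_1\to FA_0\to FX\to0$ is a minimal projective presentation. In particular, \textup{(b)} holds.
\end{Proposition}

\begin{proof}
Let $1\leqslant i\leqslant d$ and assume inductively that $A_0,\dots,A_{i-1}\in\add T$. Choose $p:T^m\to A_i$ with $Fp$ surjective, and let $c:A_{i-1}\to Y$ follow $a_ip$ in an angle. Since $F(a_ip)$ and $Fa_i$ have the same image and $Fh=0$, Lemma \ref{lem:complex} applies with $n=i$ to the complex
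\[
  T^m\xrightarrow{a_ip}A_{i-1}\xrightarrow{a_{i-1}}\cdots\xrightarrow{a_0}X.
\]
By fullness and rigidity, it shows that $\cT(-,Y)$ makes this complex exact. As $ca_ip=0$, the morphism $c$ factors through $a_{i-1}$, whence $ca_i=0$. Now (A3), for the angle containing $a_ip$ and $c$, gives $q:A_i\to T^m$ with $a_i=a_ipq$. Since $a_i$ is right minimal, $pq$ is invertible. So $A_i$ is a direct summand of $T^m$, completing the induction.

By Lemma \ref{lem:yoneda}, the homomorphisms $Fa_0$ and $Fa_1$ are right minimal and have projective domains, so they are projective covers of their images. Hence the presentation is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(i)} $\Rightarrow$ \textup{(iii)}]
Proposition \ref{pro:key} gives (b).

To prove (strong a), let $f:T_1\to T_0$ give a minimal projective presentation of $M\in\cD^\perp=\cD$. Write $M\cong FX$, where no indecomposable summand of $X$ is killed by $F$. Apply Proposition \ref{pro:key} to each of these summands and take the direct sum. This gives an angle \eqref{equ:minimal} with $Fh=0$ and all $A_i\in\add T$, in which $a_1$ gives a minimal projective presentation of $M$. Such presentations are unique up to isomorphism, so by Lemma \ref{lem:yoneda} and (A1) we can assume $a_1=f$. Rotating $d-1$ times gives an angle which begins
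\[
  T_1\xrightarrow{f}T_0\xrightarrow{a_0}X\xrightarrow{h}\Sigma^dA_d.
\]
It has the form \eqref{equ:a} with $h_d=h$, so $Fh_d=0$.

Statement (i) also holds for $(\cT^{\op},ST)$ by Remark \ref{rmk:duality}. Hence so does (strong a), and by Remark \ref{rmk:primes} this is (strong a$'$) for $(\cT,T)$.
\end{proof}

\section{Proof of Theorem \ref{thm:ct} and Corollary \ref{cor:repfin}}
\label{sec:ct}

\begin{proof}[Proof of Theorem \ref{thm:ct}]
Definition \ref{def:OT} and Serre duality give
\begin{equation}
\label{equ:vanishing}
  F\Sigma^dT=0,
  \qquad
  F\Sigma^{-d}ST\cong\cT(\Sigma^dT,ST)\cong D\cT(T,\Sigma^dT)=0.
\end{equation}

(i): By \eqref{equ:vanishing}, every angle \eqref{equ:a} has $Fh_1=0$, every angle \eqref{equ:aprime} has $Fh_{d+1}=0$, and every angle \eqref{equ:res} has $Fh=0$. So (a), (a$'$), and (b) hold. By Theorem \ref{thm:main}, the subcategory $\cD$ is $d$-cluster tilting and $F$ is full.

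(ii): It remains to identify the morphisms $u:X\to Y$ with $Fu=0$. Those in $[\add\Sigma^dT]$ have this property by \eqref{equ:vanishing}. Conversely, if $Fu=0$, then $u$ composes to zero with the morphism $T_0\to X$ in \eqref{equ:res} by Lemma \ref{lem:yoneda}. So $u$ factors through $\Sigma^dT_d$ by (A3).

(iii): Apply $F$ to the angle \eqref{equ:res} for $X=ST$. By (A3) and \eqref{equ:vanishing}, we get a projective resolution
\[
  0\to FT_d\to\cdots\to FT_0\to FST\to0
\]
of $FST\cong D\Gamma$. So injective right modules have projective dimension at most $d$.

Rotating the angle \eqref{equ:res} for $\Sigma^dX$ gives an angle $X\to T_d\to\cdots\to T_0\to\Sigma^dX$, and $\cT(\Sigma^{-d}T,T)=0$. Thus $T$ is also Oppermann--Thomas cluster tilting in $\cT^{\op}$, and the same bound holds for injective left modules. Applying $D$ gives the bound for projective modules.

(iv): Suppose that the global dimension $n$ is finite, and let $M$ have projective dimension $n$. The functor $\Ext^n_\Gamma(M,-)$ is non-zero and right exact, so $\Ext^n_\Gamma(M,\Gamma)\neq0$. By (iii), this forces $n\leqslant d$.
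\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:repfin}]
We have $\cT=\add G$ for some object $G$. Since $\cD$ is $d$-cluster tilting by Theorem \ref{thm:ct}(i), it is closed under direct summands, so $\cD=\add FG$. The last assertion follows from Theorem \ref{thm:ct}(iv).
\end{proof}

\section{An example}
\label{sec:example}

Propositions \ref{pro:b} and \ref{pro:key} show that (b) holds if and only if $F$ is full and $\cD$ is $d$-rigid. This is strictly weaker than the statements in Theorem \ref{thm:main}.

\begin{Example}
Suppose $\cT=\add T$. Then $F$ is full and $\cD=\proj\Gamma$ is $d$-rigid by Lemma \ref{lem:yoneda}, so (b) holds. However, $\cD^\perp=\modf\Gamma$, so by Proposition \ref{pro:a}, condition (a) fails unless $\Gamma$ is semisimple.

For instance, take $d=1$, let $\cT$ be the stable module category of $k[x]/(x^3)$, and let $T=k\oplus k[x]/(x^2)$. The projection $k[x]/(x^2)\to k$ is a non-zero element of the radical of $\Gamma$, so (b) holds and (a) does not.
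\end{Example}

\begin{thebibliography}{99}

\bibitem{F} F.\ Fedele, \emph{Auslander--Reiten $(d+2)$-angles in subcategories and a $(d+2)$-angulated generalisation of a theorem by Br\"uning}, arXiv:1803.07002.

\bibitem{GKO} C.\ Geiss, B.\ Keller, and S.\ Oppermann, \emph{$n$-angulated categories}, J.\ Reine Angew.\ Math.\ \textbf{675} (2013), 101--120. Section 2 of the published version is Section 1 of arXiv:1006.4592.

\bibitem{GJ} B.\ Grimeland and K.\ M.\ Jacobsen, \emph{Abelian quotients of triangulated categories}, J.\ Algebra \textbf{439} (2015), 110--133.

\bibitem{I} O.\ Iyama, \emph{Higher-dimensional Auslander--Reiten theory on maximal orthogonal subcategories}, Adv.\ Math.\ \textbf{210} (2007), 22--50.

\bibitem{JJ} K.\ M.\ Jacobsen and P.\ J\o rgensen, \emph{$d$-abelian quotients of $(d+2)$-angulated categories}, J.\ Algebra \textbf{521} (2019), 114--136. Numbering as in arXiv:1712.07851.

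\bibitem{J} G.\ Jasso, \emph{$n$-abelian and $n$-exact categories}, Math.\ Z.\ \textbf{283} (2016), 703--759.

\bibitem{KR} B.\ Keller and I.\ Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv.\ Math.\ \textbf{211} (2007), 123--151.

\bibitem{Kl} C.\ Klapproth, \emph{$n$-exact categories arising from $(n+2)$-angulated categories}, arXiv:2108.04596.

\bibitem{KZ} S.\ K\"onig and B.\ Zhu, \emph{From triangulated categories to abelian categories: cluster tilting in a general framework}, Math.\ Z.\ \textbf{258} (2008), 143--160.

\bibitem{Kv} S.\ Kvamme, \emph{Projectively generated $d$-abelian categories are $d$-cluster tilting}, arXiv:1608.07985.

\bibitem{LZ} Y.\ Liu and P.\ Zhou, \emph{From $n$-exangulated categories to $n$-abelian categories}, arXiv:2006.02223.

\bibitem{OT} S.\ Oppermann and H.\ Thomas, \emph{Higher-dimensional cluster combinatorics and representation theory}, J.\ Eur.\ Math.\ Soc.\ \textbf{14} (2012), 1679--1737.

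\bibitem{ZZ} P.\ Zhou and B.\ Zhu, \emph{$n$-abelian quotient categories}, arXiv:1807.06733.

\end{thebibliography}

\end{document}
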